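\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\widehat\otimes}}

\begin{document}

\title[Coproducts of quantum affine vertex algebras]
{A short construction of the coproducts of quantum affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetrizable Kac--Moody algebra $\g$, let $V_{\hat\g,\hbar}^\ell$ and
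$L_{\hat\g,\hbar}^\ell$ be Kong's quantum affine vertex algebras. We give a short
proof of Kong's theorem that they admit coassociative coproducts with values in
twisted tensor products. All the Yang--Baxter operators involved come from a single
bicharacter, and the Serre and integrability relations are read off from the zeros
of a product. We also show that the corresponding assertion for the auxiliary
algebras $F_{\hat\g,\hbar}^\ell$ is false unless both levels are zero.
\end{abstract}

\maketitle

\section{Introduction}

Levels add when modules over an affine Lie algebra $\hat\g$ are tensored. For vacuum
modules this gives vertex algebra homomorphisms
$X_{\hat\g}^{\ell+\ell'}\to X_{\hat\g}^\ell\ot X_{\hat\g}^{\ell'}$ taking each current
$a$ to $a\ot\vac+\vac\ot a$. Here $X=V$ is the universal affine vertex algebra, or, at
positive integral levels, $X=L$ is its integrable quotient.

Etingof and Kazhdan \cite{EK} introduced quantum vertex operator algebras and deformed
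the affine vertex algebras of type $A$. Li \cite{Li} developed the general
$\hbar$-adic theory, and Li and Sun \cite{LS} defined twisted tensor products.
Using the deformation method of Jing, Kong, Li and Tan \cite{JKLT}, Kong \cite{K1}
constructed $V_{\hat\g,\hbar}^\ell$ and $L_{\hat\g,\hbar}^\ell$ for every
symmetrizable $\g$, as quotients of an auxiliary algebra $F_{\hat\g,\hbar}^\ell$.
The quantum version of the homomorphisms above is \cite[Theorem 8.1]{K2}. Its proof,
the only one we know, evaluates the Yang--Baxter operators case by case on the defining
ideals and on the images of the generators. It then computes the images of the Serre
and integrability elements as $q$-binomial sums.

We prove the theorem without these computations. One Hopf algebra $H$, independent of
the level, coacts on all the algebras, and every Yang--Baxter operator is induced by one
bicharacter of $H$. Compatibility with these operators therefore reduces to
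$H$-equivariance, which is immediate on generators. The coaction also expresses the
twisted vertex operators as ordinary tensor products, in the shape of Drinfeld's
current coproduct (see \cite{DI}). The Serre and integrability elements then expand
into terms that vanish one by one, so their coefficients are never needed.

Theorem 8.1 of \cite{K2} is stated for $X=F,V,L$. We prove all of it for $X=V,L$
(Theorem \ref{thm:main}). \emph{For $X=F$ it is false as stated}: the homomorphism
exists only when $\ell=\ell'=0$ (Proposition \ref{prop:F}). Remark \ref{rem:repair}
gives a substitute valid at all levels.

The ingredients have known sources. The Hopf algebra $H$ and its bicharacters are due
to Borcherds \cite{B} (see also \cite{AB}), and Proposition \ref{prop:C} is a vertex
form of the braided tensor product of comodule algebras \cite{M}. Coactions are used in
\cite{JKLT,K1,K3} to deform vertex algebras, and vertex coproducts are related to
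Drinfeld's in \cite{JKL}. Our argument for the Serre relation is the one showing that
the wheel conditions of Feigin and Odesskii survive shuffle products
\cite{FO,E}, \cite[Lemma 2.5]{NT}. The treatment of integrability through the coproduct
goes back to Ding and Miwa \cite{DM}. Versions of Lemmas \ref{lem:string} and
\ref{lem:psi}, of formula \eqref{eq:Ebar} and of the expansion \eqref{eq:shuffle}
appear in \cite{K2}. We prove them here, and use no result of that paper.

Section \ref{sec:qva} fixes the definitions, and Section \ref{sec:twist} builds twisted
tensor products from $H$. Section \ref{sec:qaff} describes the quantum affine vertex
algebras, and Section \ref{sec:coaction} lets $H$ coact on them. The coproducts are
treated in Section \ref{sec:coprod}.

All $\C[[\hbar]]$-modules are topologically free, and $\wot$ is the completed tensor
product. We put $q=e^\hbar$, $[m]_t=(t^m-t^{-m})/(t-t^{-1})$ and
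$\K=\C((z))[[\hbar]]$. For $p\in\K$, the series $p(z_1+z_2)$ is expanded in
nonnegative powers of the second summand, and $p(z+c\hbar)$ in powers of $\hbar$.
A series is \emph{regular} if it has no negative powers of its variables, and $\Sing$
denotes the singular part. For regular $w(z)$ and $c\in\hbar\C$ we have
$\Sing\bigl(w(z)/(z-c)\bigr)=w(c)/(z-c)$.

\section{$\hbar$-adic quantum vertex algebras}\label{sec:qva}

We abbreviate ``vertex algebra'' to VA. An \emph{$\hbar$-adic nonlocal VA} \cite{Li}
is a $\C[[\hbar]]$-module $U$ with a vector $\vac$ and a linear map
$v\mapsto Y(v,z)=v(z)=\sum v_nz^{-n-1}$ that satisfy, modulo each power of $\hbar$,
the truncation and vacuum axioms and weak associativity:
\begin{equation}\label{eq:assoc}
 (z_0+z)^l\,u(z_0+z)v(z)w=(z_0+z)^l\,Y(u(z_0)v,z)w\qquad(l\gg0).
\end{equation}
With $\partial v=v_{-2}\vac$ one has $(\partial v)(z)=[\partial,v(z)]=\frac d{dz}v(z)$
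and $v(z)\vac=e^{z\partial}v$. Unless qualified, ``homomorphism'' refers to this
structure. We write $Y(z)(u\ot v)=u(z)v$, and $\sigma$ for the flip.

\begin{de}[\cite{K2}]
An \emph{$\hbar$-adic $n$-quantum VA} consists of $\hbar$-adic nonlocal VAs
$U_1,\dots,U_n$ and maps $S_{ab}(z):U_a\wot U_b\to U_a\wot U_b\wot\K$. These fix the
vectors $\vac\ot v$ and $v\ot\vac$, and satisfy the shift, unitarity, Yang--Baxter and
hexagon identities
\begin{gather*}
 [1\ot\partial,S_{ab}(z)]=\tfrac d{dz}S_{ab}(z)=-[\partial\ot1,S_{ab}(z)],
 \qquad S_{ba}^{21}(z)S_{ab}(-z)=1,\\
 S_{ab}^{12}(z_1)S_{ac}^{13}(z_1+z_2)S_{bc}^{23}(z_2)
 =S_{bc}^{23}(z_2)S_{ac}^{13}(z_1+z_2)S_{ab}^{12}(z_1),\\
 S_{ab}(z_1)Y^{12}(z_2)=Y^{12}(z_2)S_{ab}^{23}(z_1)S_{ab}^{13}(z_1+z_2),\\
 S_{ab}(z_1)Y^{23}(z_2)=Y^{23}(z_2)S_{ab}^{12}(z_1-z_2)S_{ab}^{13}(z_1).
\end{gather*}
In addition each $U_a$ is $S_{aa}$-local. By \cite[Proposition 2.19]{Li}, this is
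equivalent to
\begin{equation}\label{eq:skew}
 Y(z)=e^{z\partial}\,Y(-z)S_{aa}(-z)\sigma .
\end{equation}
A homomorphism of such objects is a tuple of homomorphisms intertwining all the
$S_{ab}$. For $n=1$ one speaks of an \emph{$\hbar$-adic quantum VA}.
\end{de}

\begin{lem}\label{lem:jacobi}
In an $\hbar$-adic quantum VA, suppose that $S(z)(v\ot u)=v\ot u\ot s(z)$, and let
$p\in\K$. Then $p(z)u(z)v$ is regular if and only if
\[
 p(z_1-z_2)\,u(z_1)v(z_2)=p(-z_2+z_1)\,s(z_2-z_1)\,v(z_2)u(z_1).
\]
\end{lem}

\begin{proof}
Multiply the $S$-Jacobi identity \cite[Remark 2.16]{Li} by $p(z_0)$ and take
$\Res_{z_0}$. The difference of the two sides is then
$\Res_{z_0}z_2^{-1}\delta\bigl(\frac{z_1-z_0}{z_2}\bigr)Y(p(z_0)u(z_0)v,z_2)$, which
vanishes if $p(z)u(z)v$ is regular. Conversely, apply the displayed relation to $\vac$.
The right side is regular in $z_1$, and the left side at $z_2=0$ is $p(z_1)u(z_1)v$.
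\end{proof}

\section{Twisted tensor products}\label{sec:twist}

Suppose that $S(z):U\wot U'\to U\wot U'\wot\K$ satisfies the vacuum and hexagon axioms
above. Then $(Y(z)\ot Y(z))S^{23}(-z)\sigma^{23}$ makes $U\wot U'$ an $\hbar$-adic
nonlocal VA, the \emph{twisted tensor product}. This is \cite[Theorem 2.4]{LS}, whose
proof applies modulo each power of $\hbar$. Its canonical derivation is
$\partial\ot1+1\ot\partial$.

Let $(a_{ij})_{i,j\in I}$ be the generalized Cartan matrix of $\g$. Let $r_i$ be the
coprime positive integers for which $b_{ij}=r_ia_{ij}$ is symmetric, and let $r$ be
their least common multiple. Set
\[
 f(z)=e^{z/2}-e^{-z/2},\qquad f_0(z)=\frac{f(z)}z,\qquad
 g_{ij}(z)=\frac{f(z-b_{ij}\hbar)}{f(z+b_{ij}\hbar)},\qquad G_{ij}=\log g_{ij}\in\hbar\K .
\]
Thus $f_0$ is even and $G_{ij}=G_{ji}$ is odd.

Let $H=\C[e_i^{\pm1},\partial^ne_i\mid i\in I,\ n\ge1][[\hbar]]$. This is a commutative
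and cocommutative Hopf algebra in which the $e_i$ are group-like and the coproduct
commutes with the derivation $\partial$. The elements $\alpha_i=e_i^{-1}\partial e_i$
are primitive. We regard $H$ as an $\hbar$-adic VA with $Y(a,z)b=(e^{z\partial}a)b$.
A bicharacter on the $e_i$ extends uniquely to a $\partial$-equivariant bicharacter of
$H$ \cite[Lemma 2.15]{B}. So there is a unique $\beta_z:H\wot H\to\K$ with
$\beta_z(1,a)=\beta_z(a,1)=\varepsilon(a)$ and
\begin{gather*}
 \beta_z(ab,c)=\sum\beta_z(a,c_{(1)})\beta_z(b,c_{(2)}),\qquad
 \beta_z(a,bc)=\sum\beta_z(a_{(1)},b)\beta_z(a_{(2)},c),\\
 \beta_z(\partial a,b)=\tfrac d{dz}\beta_z(a,b)=-\beta_z(a,\partial b),\qquad
 \beta_z(e_i,e_j)=g_{ij}(z).
\end{gather*}
By uniqueness, $\beta_z\equiv\varepsilon\ot\varepsilon$ modulo $\hbar$, and
$(a,b)\mapsto\beta_{-z}(b,a)$ is the convolution inverse of $\beta_z$.

Consider $\hbar$-adic nonlocal VAs $U$ with a coaction $\rho:U\to U\wot H$,
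$\rho(v)=\sum v_{(1)}\ot v_{(2)}$, that is a homomorphism into the untwisted tensor
product. For these define
\[
 S_{U,U'}(z)(v\ot v')=\sum v_{(1)}\ot v'_{(1)}\ot\beta_z(v_{(2)},v'_{(2)}),\qquad
 \pi(a,z)v=\sum\beta_{-z}(v_{(2)},a)\,v_{(1)} .
\]
The operators $\pi(a,z)$ commute with one another, are multiplicative in $a$, and satisfy
$\pi(\partial a,z)=\frac d{dz}\pi(a,z)$. Let $\cC$ be the category of those $U$ that are
$S_{U,U}$-local. Its morphisms are the homomorphisms commuting with $\rho$.

\begin{prop}\label{prop:C}
\emph{(1)} Any $n$ objects of $\cC$, with the operators $S_{U,U'}$, form an $\hbar$-adic
$n$-quantum VA. Any $n$ morphisms form a homomorphism of $\hbar$-adic $n$-quantum VAs.

\emph{(2)} The product $U\wot U'$ twisted by $S_{U,U'}$, with the tensor product
coaction, is an object of $\cC$. Its vertex operators are
\begin{equation}\label{eq:Y}
 Y(v\ot v',z)=\sum v(z)\,\pi(v'_{(2)},z)\ot v'_{(1)}(z).
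\end{equation}
This product is functorial and associative, and
\begin{equation}\label{eq:SS}
 S_{U\wot U',U''}(z)=S^{23}(z)S^{13}(z),\qquad S_{U,U'\wot U''}(z)=S^{12}(z)S^{13}(z).
\end{equation}
\end{prop}

\begin{proof}
(1) We have $\rho(\vac)=\vac\ot1$, $\rho\partial=(\partial\ot1+1\ot\partial)\rho$ and
\begin{equation}\label{eq:rhoY}
 \rho(v(z)w)=\sum v_{(1)}(z)w_{(1)}\ot(e^{z\partial}v_{(2)})w_{(2)} .
\end{equation}
These turn the defining properties of $\beta$ into the vacuum, shift and hexagon axioms.
For example, the first hexagon follows from
\[
 \beta_{z_1}\bigl((e^{z_2\partial}a)b,c\bigr)
 =\sum\beta_{z_1+z_2}(a,c_{(1)})\beta_{z_1}(b,c_{(2)}).
\]
Unitarity is the description of the inverse of $\beta_z$. The three factors of the
Yang--Baxter equation commute because $H$ is cocommutative. Comodule maps intertwine the
operators $S$ by definition.

(2) Formula \eqref{eq:Y} restates the definition and implies functoriality. Together with
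\eqref{eq:rhoY} and cocommutativity, it shows that the coaction is a homomorphism.
Bimultiplicativity of $\beta$ gives \eqref{eq:SS}, and shows that \eqref{eq:Y} yields the
same vertex operators for both bracketings of a triple product.

For locality, put $c(z)=S(-z)\sigma$, so that $c(-z)c(z)=1$. On $W=U\wot U'$ we have
$Y_W(z)=(Y(z)\ot Y(z))c^{23}(z)$, and \eqref{eq:SS} gives
$c_W=c^{23}c^{12}c^{34}c^{23}$. By \eqref{eq:skew} for $U$ and $U'$,
\[
 e^{z\partial}Y_W(-z)c_W(z)
 =e^{z\partial}\bigl(Y(-z)c(z)\ot Y(-z)c(z)\bigr)c^{23}(z)=Y_W(z).\qedhere
\]
\end{proof}

On an object of $\cC$ define $\varphi_i(z)=-\log\pi(e_i,z)$. These operators are divisible
by $\hbar$, commute with one another, and kill $\vac$. By \eqref{eq:rhoY},
\[
 \pi(e_i^n,z_1)v(z_2)=Y\bigl(\pi(e_i^n,z_1-z_2)v,z_2\bigr)\pi(e_i^n,z_1).
\]
Modulo each power of $\hbar$ both sides are polynomial in $n$, and their linear terms give
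\begin{equation}\label{eq:der}
 [\varphi_i(z_1),v(z_2)]=Y(\varphi_i(z_1-z_2)v,z_2).
\end{equation}
Since $e_i$ is group-like, $\varphi_i(z)$ acts on $U\wot U'$ as
$\varphi_i(z)\ot1+1\ot\varphi_i(z)$.

\section{Quantum affine vertex algebras}\label{sec:qaff}

For levels $\ell,\ell',\ell''$ we write $k=r\ell$, $k'=r\ell'$, $k''=r\ell''$. Put
\[
 \Gamma^k_{ij}(z)=G_{ij}(z+2k\hbar)-G_{ij}(z),\qquad
 \zeta_{ij}(z)=\frac{f(z-b_{ij}\hbar)}{f(z)^{\delta_{ij}}},\qquad
 \epsilon_{ij}=-(-1)^{\delta_{ij}},
\]
so that
\begin{equation}\label{eq:gzeta}
 g_{ij}(z)\zeta_{ij}(-z)=\epsilon_{ij}\zeta_{ij}(z).
\end{equation}
Given a level $\ell$ and elements $h_i,x_i^\pm$ ($i\in I$) of an $\hbar$-adic nonlocal VA,
define
\[
 u_i=-q^{-k\partial}\,2\hbar f_0(2\hbar\partial)h_i,\qquad
 E_i=E_\ell(h_i)=\left(\frac{f_0(2r_i\hbar+2k\hbar)}{f_0(2r_i\hbar-2k\hbar)}\right)^{1/2}
 \exp\bigl((u_i)_{-1}\bigr)\vac .
\]
The \emph{relations of level $\ell$} are the following:
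\begin{align}
 &[u_i(z_1),u_j(z_2)]=\Gamma^k_{ij}(z_1-z_2)-\Gamma^k_{ij}(z_2-z_1),\tag{R1}\\
 &[u_i(z_1),x_j^\pm(z_2)]
   =\pm\bigl(G_{ij}(z_1-z_2)+G_{ij}(z_2-z_1+2k\hbar)\bigr)x_j^\pm(z_2),\tag{R2}\\
 &\zeta_{ij}(z_1-z_2)x_i^\pm(z_1)x_j^\pm(z_2)
   =\epsilon_{ij}\zeta_{ij}(z_2-z_1)x_j^\pm(z_2)x_i^\pm(z_1),\tag{R3}\\
 &p_{ij}(z_1-z_2)\bigl(x_i^+(z_1)x_j^-(z_2)
   -g_{ij}(z_2-z_1)^{-1}x_j^-(z_2)x_i^+(z_1)\bigr)=0,\tag{R4}\\
 &\Sing x_i^+(z)x_i^-=\frac1{q^{r_i}-q^{-r_i}}
   \left(\frac{\vac}z-\frac{E_i}{z+2k\hbar}\right),\tag{R5}\\
 &(x_i^\pm)_0^{1-a_{ij}}x_j^\pm=0\quad(i\ne j),\tag{R6}\\
 &(x_i^\pm)_{-1}^{k/r_i+1}\vac=0\quad(\text{only for }\ell\in\Z_{>0}).\tag{R7}
\end{align}
Here $p_{ij}(z)=\bigl(z(z+2k\hbar)\bigr)^{\delta_{ij}}$. With $T=q^{d/dz}$, the
Yang--Baxter operators of \cite{K1,K2} have the following values on generators:
\begin{equation}\label{eq:Sgen}
\begin{aligned}
 S_{\ell,\ell'}(z)(h_j\ot h_i)&=h_j\ot h_i-\vac\ot\vac\ot[k]_T[k']_TG_{ij}''(z),\\
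 S_{\ell,\ell'}(z)(h_j\ot x_i^\pm)&=h_j\ot x_i^\pm\pm\vac\ot x_i^\pm\ot[k]_TG_{ij}'(z),\\
 S_{\ell,\ell'}(z)(x_j^\pm\ot h_i)&=x_j^\pm\ot h_i\mp x_j^\pm\ot\vac\ot[k']_TG_{ij}'(z),\\
 S_{\ell,\ell'}(z)(x_j^{\eta}\ot x_i^{\eta'})&=x_j^\eta\ot x_i^{\eta'}\ot g_{ij}(z)^{\eta\eta'}
 \qquad(\eta,\eta'=\pm1).
\end{aligned}
\end{equation}

\begin{thm}[\cite{K1}]\label{thm:F}
There is an $\hbar$-adic quantum VA $F^\ell=F_{\hat\g,\hbar}^\ell$ generated by elements
$h_i,x_i^\pm$ satisfying \emph{(R1)--(R4)}. Any elements of an $\hbar$-adic quantum VA
satisfying these relations are the images of the generators under a unique homomorphism.
The Yang--Baxter operator of $F^\ell$ satisfies \eqref{eq:Sgen} with $\ell'=\ell$.
The vertex algebra $F^\ell/\hbar F^\ell$ is presented by the same generators and the relations
\begin{gather*}
 (h_i)_nh_j=\delta_{n,1}kb_{ij}\vac,\qquad
 (h_i)_nx_j^\pm=\pm\delta_{n,0}b_{ij}x_j^\pm\qquad(n\ge0),\\
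 (x_i^\pm)_nx_j^\pm=0\quad(n\ge1-\delta_{ij}),\qquad
 (x_i^+)_nx_j^-=0\quad(n\ge2\delta_{ij}).
\end{gather*}
\end{thm}

The algebra $V^\ell=V_{\hat\g,\hbar}^\ell$ is the quotient of $F^\ell$ by the smallest
closed ideal that is stable under division by $\hbar$ and imposes (R5) and (R6).
For $\ell\in\Z_{>0}$, the algebra $L^\ell=L_{\hat\g,\hbar}^\ell$ is obtained by imposing
(R7) as well. Kernels of homomorphisms are closed and stable under division by $\hbar$, so
$V^\ell$ and $L^\ell$ are universal for (R1)--(R6) and (R1)--(R7), respectively.

\begin{rem}
In \cite{K2} the first two relations are written for $h_i$, with right sides
\[
 \omega(z_1-z_2)-\omega(z_2-z_1),\qquad
 \pm\bigl(\kappa(z_1-z_2+k\hbar)+\kappa(z_2-z_1+k\hbar)\bigr)x_j^\pm(z_2),
\]
where $\kappa=[b_{ij}]_T(f'/f)$ and $\omega=-T^k[k]_T\kappa'$. The even operator
$D=-2\hbar f_0(2\hbar\frac d{dz})$ is $\hbar$ times an invertible one. Since
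$u_i(z)=T^{-k}Dh_i(z)$, $D\kappa=G_{ij}$ and $D^2\omega=\Gamma^k_{ij}$, the two forms are
equivalent. Relation (R5) is the form used in the proofs of \cite{K2}. Its coefficient of
$z^{-2}$ is printed there with the opposite sign in Definition 6.7; the classical limit
shows this to be a misprint.
\end{rem}

For elements $y_i$ ($i\in I$) of an $\hbar$-adic nonlocal VA and indices $i_1,\dots,i_n$, put
\[
 N(z_1,\dots,z_n)=\prod_{s<t}\zeta_{i_si_t}(z_s-z_t)\;
 y_{i_1}(z_1)\cdots y_{i_n}(z_n)\vac .
\]
Translating all the variables by $c\in\hbar\C$ amounts to applying $e^{c\partial}$.

\begin{lem}\label{lem:string}
If the $y_i$ satisfy \emph{(R3)}, then $N$ is regular. Let $i\ne j$, and put
$d_s=2(s-1)r_i\hbar$ and $c_s=d_s+b_{ij}\hbar$. For the indices $(i,\dots,i,j)$ and
$(i,\dots,i)$, respectively,
\[
 (y_i)_0^ny_j=N(c_n,\dots,c_1,0),\qquad
 (y_i)_{-1}^n\vac=\prod_{s=1}^nf_0(d_s)\cdot N(d_n,\dots,d_1).
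\]
\end{lem}

\begin{proof}
The series $N$ is regular in $z_n$. By (R3), permuting the pairs $(i_s,z_s)$ changes it
only by a sign. Hence it is regular in every variable.

Now add a factor $y_i(z)$ on the left. The new $\zeta$-factors telescope, giving
\begin{align*}
 y_i(z)N(c_n,\dots,c_1,0)&=\frac{N(z,c_n,\dots,c_1,0)}{f(z-c_{n+1})},\\
 z^{-1}y_i(z)N(d_n,\dots,d_1)&=\frac{f_0(z)N(z,d_n,\dots,d_1)}{f(z-d_{n+1})}.
\end{align*}
Taking residues proves both formulas by induction on $n$.
\end{proof}

\section{Twisted tensor products of quantum affine vertex algebras}\label{sec:coaction}

Call elements $h_i,x_i^\pm$ of an object of $\cC$ a \emph{family of level $\ell$} if
\begin{equation}\label{eq:rho}
 \rho(h_i)=h_i\ot1+\vac\ot[k]_{q^\partial}\alpha_i,\qquad
 \rho(x_i^\pm)=x_i^\pm\ot e_i^{\pm1}.
\end{equation}
Forming $u_i$ and $E_i$ from the right side of the first equation gives
\begin{equation}\label{eq:rhoE}
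 \rho(u_i)=u_i\ot1+\vac\ot\lambda_i^k,\qquad \rho(E_i)=E_i\ot\exp\lambda_i^k,
\end{equation}
where
\[
 \lambda_i^k=\frac{q^{-2k\partial}-1}{\partial}\,\alpha_i
 =\log\bigl(e_i^{-1}\,q^{-2k\partial}e_i\bigr).
\]

\begin{thm}\label{thm:coaction}
For $X=F,V,L$, the formulas \eqref{eq:rho} make $X^\ell$ an object of $\cC$. Moreover,
$S_{X^\ell,X^{\ell'}}$ is the unique operator that satisfies \eqref{eq:Sgen} and the
vacuum and hexagon axioms.
\end{thm}

\begin{proof}
We check the relations for the right sides of \eqref{eq:rho} in $X^\ell\wot H$.
The vertex operators of $H$ are central, so (R1)--(R4) hold. The left side of (R5) is
multiplied by the regular series $e_i^{-1}e^{z\partial}e_i$. This equals $1$ at $z=0$ and
$\exp\lambda_i^k$ at $z=-2k\hbar$, so (R5) is preserved by \eqref{eq:rhoE}. The series $N$
is multiplied by $\prod_se^{z_s\partial}e_{i_s}^{\pm1}$, so (R6) and (R7) are preserved by
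Lemma \ref{lem:string}. Thus the homomorphism $\rho$ exists. The coaction axioms hold on
generators, hence everywhere.

Formulas \eqref{eq:Sgen} follow from
\[
 \beta_z(\alpha_j,e_i^{\pm1})=\pm G_{ij}'=-\beta_z(e_j^{\pm1},\alpha_i),\qquad
 \beta_z(\alpha_j,\alpha_i)=-G_{ij}''.
\]
They preserve the span of $\vac$ and the generators. The two hexagons therefore determine
the operator, first when one argument lies in this span, and then in general.
In particular $S_{F^\ell,F^\ell}$ is the operator of Theorem \ref{thm:F}. So
\eqref{eq:skew} holds in $F^\ell$, and passes to its quotients.
\end{proof}

Consequently our operators and twisted tensor products are those of \cite{K2}, where the
Yang--Baxter operators of a product are given by \eqref{eq:SS}. By Proposition
\ref{prop:C}, any tuple of these algebras or of their products is an $\hbar$-adic
$n$-quantum VA. From now on $X^\ell\wot X^{\ell'}$ is the twisted product.

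\section{Coproducts of quantum affine vertex algebras}\label{sec:coprod}

\begin{thm}\label{thm:main}
Let $X=V$ with arbitrary complex levels, or $X=L$ with positive integral levels.

\emph{(1)} There is a homomorphism of $\hbar$-adic quantum VAs
$\Delta:X^{\ell+\ell'}\to X^\ell\wot X^{\ell'}$ with
\begin{equation}\label{eq:Delta}
\begin{aligned}
 \Delta(h_i)&=q^{-r\ell'\partial}h_i\ot\vac+\vac\ot q^{r\ell\partial}h_i,\\
 \Delta(x_i^+)&=x_i^+\ot\vac+q^{2r\ell\partial}E_\ell(h_i)\ot q^{2r\ell\partial}x_i^+,\\
 \Delta(x_i^-)&=x_i^-\ot\vac+\vac\ot x_i^-.
\end{aligned}
\end{equation}

\emph{(2)} For $1\le s<n$, the tuple $(1,\dots,1,\Delta,1,\dots,1)$ is a homomorphism of
$\hbar$-adic $(n-1)$-quantum VAs
\[
 (X^{\ell_1},\dots,X^{\ell_s+\ell_{s+1}},\dots,X^{\ell_n})\longrightarrow
 (X^{\ell_1},\dots,X^{\ell_s}\wot X^{\ell_{s+1}},\dots,X^{\ell_n}).
\]

\emph{(3)} $(\Delta\ot1)\Delta=(1\ot\Delta)\Delta$ as maps
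$X^{\ell+\ell'+\ell''}\to X^\ell\wot X^{\ell'}\wot X^{\ell''}$.
\end{thm}

Let $\bar h_i,\bar x_i^\pm$ denote the right sides of \eqref{eq:Delta}, and put
$\bar k=k+k'$. A bar marks objects formed from these elements at level $\ell+\ell'$.
Unbarred objects are formed at the level of the tensor factor in which they stand.
The theorem rests on two propositions.

\begin{prop}\label{prop:one}
The elements $\bar h_i,\bar x_i^\pm$ are a family of level $\ell+\ell'$. They satisfy
\emph{(R1), (R2), (R4), (R5)} and
\begin{equation}\label{eq:Ebar}
 \bar E_i=q^{-2k'\partial}E_i\ot E_i .
\end{equation}
\end{prop}

\begin{prop}\label{prop:two}
The elements $\bar x_i^\pm$ satisfy \emph{(R3)} and \emph{(R6)}, and also \emph{(R7)}
when $X=L$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given the propositions]
The universal property provides the homomorphism $\Delta$. It commutes with $\rho$ on
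generators, so it is a morphism of $\cC$. Proposition \ref{prop:C} now gives (1) and (2),
and shows that both maps in (3) are homomorphisms. By \eqref{eq:Ebar}, each of them sends
$h_i$, $x_i^+$, $x_i^-$ respectively to
\begin{gather*}
 q^{-(k'+k'')\partial}h_i\ot\vac\ot\vac+\vac\ot q^{(k-k'')\partial}h_i\ot\vac
   +\vac\ot\vac\ot q^{(k+k')\partial}h_i,\\
 x_i^+\ot\vac\ot\vac+q^{2k\partial}(E_i\ot x_i^+)\ot\vac
   +q^{2k\partial}E_i\ot q^{2(k+k')\partial}(E_i\ot x_i^+),\\
 x_i^-\ot\vac\ot\vac+\vac\ot x_i^-\ot\vac+\vac\ot\vac\ot x_i^-.\qedhere
\end{gather*}
\end{proof}

\subsection{Some formulas}

For a family of level $\ell$, put $\psi_i(z)=u_i(z)-\varphi_i(z)$. By \eqref{eq:rho} and
\eqref{eq:rhoE}, we have $\varphi_i(z)x_j^\pm=\pm G_{ij}(z)x_j^\pm$ and
$\varphi_i(z)u_j=\Gamma^k_{ij}(z)\vac$. Hence \eqref{eq:der} gives
\begin{equation}\label{eq:phi}
 [\varphi_i(z_1),\psi_j(z_2)]=\Gamma^k_{ij}(z_1-z_2),\qquad
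 [\varphi_i(z_1),x_j^\pm(z_2)]=\pm G_{ij}(z_1-z_2)x_j^\pm(z_2).
\end{equation}
Subtracting these, we see that (R1) and (R2) are equivalent to
\begin{equation}\label{eq:psi}
 [\psi_i(z_1),\psi_j(z_2)]=0,\qquad
 [\psi_i(z_1),x_j^\pm(z_2)]=\pm G_{ij}(z_2-z_1+2k\hbar)x_j^\pm(z_2).
\end{equation}

\begin{lem}\label{lem:psi}
On $F^\ell$, $V^\ell$ and $L^\ell$ the series $\psi_i(z)$ is regular. For any family of
level $\ell$ with $\psi_i(z)$ regular,
\[
 E_i=e^{\psi_i(0)}\vac,\qquad E_i(z)=e^{\psi_i(z)}e^{\varphi_i(z)},\qquad
 e^{\psi_i(z)}\vac=e^{z\partial}E_i .
\]
\end{lem}

\begin{proof}
By \eqref{eq:phi} and \eqref{eq:psi}, the commutators of $\psi_i(z_1)$ with $u_j(z_2)$ and
$x_j^\pm(z_2)$ are regular in $z_1$. So $\Sing\psi_i(z)$ commutes with the fields of all
the generators. It also kills $\vac$, and therefore vanishes.

Now suppose that $\psi_i(z)$ is regular. Then $(u_i)_{-1}=\psi_i(0)+\varphi_{i,0}$, where
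$\varphi_{i,0}$ is the constant term of $\varphi_i(z)$. By \eqref{eq:phi},
$[\varphi_{i,0},\psi_i(0)]$ is the constant term $\gamma$ of $\Gamma^k_{ii}(z)$. For
$c,c'\in\hbar\C$ the series $\log\frac{z-c}{z-c'}$ has only negative powers of $z$, so
\[
 \gamma=\log\frac{f_0(2r_i\hbar-2k\hbar)}{f_0(2r_i\hbar+2k\hbar)} .
\]
The Campbell--Hausdorff formula gives
$\exp((u_i)_{-1})\vac=e^{\gamma/2}e^{\psi_i(0)}\vac$, which is the first formula.

For any $v$, equation \eqref{eq:der} gives
\[
 u_i(z_0+z)v(z)=\psi_i(z_0+z)v(z)+v(z)\varphi_i(z_0+z)+Y(\varphi_i(z_0)v,z).
\]
Insert this in \eqref{eq:assoc}, with $u=u_i$, and cancel the last term from both sides.
For large $l$ what remains is regular in $z_0$. Setting $z_0=0$ and dividing by $z^l$, we get
\[
 Y(\psi_i(0)v,z)=\psi_i(z)v(z)+v(z)\varphi_i(z).
\]
Left and right multiplications commute, so exponentiating and taking $v=\vac$ gives the
second formula. Applying it to $\vac$ gives the third.
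\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

The identity $q^{-k'\partial}[k]_{q^\partial}+q^{k\partial}[k']_{q^\partial}=[\bar k]_{q^\partial}$
gives \eqref{eq:rho} for $\bar h_i$. By \eqref{eq:rhoE},
$\rho(E_i\ot x_i^+)=E_i\ot x_i^+\ot q^{-2k\partial}e_i$, and applying $q^{2k\partial}$ gives
\eqref{eq:rho} for $\bar x_i^+$. For $\bar x_i^-$ it is clear. So we have a family of level
$\ell+\ell'$.

Next we compute the fields from \eqref{eq:Y}. We have
$\bar u_i=q^{-2k'\partial}u_i\ot\vac+\vac\ot u_i$ and
\[
 \pi(\lambda_i^{k'},z)=\varphi_i(z)-\varphi_i(z-2k'\hbar),\qquad
 \pi(e_i^{\pm1},z)=e^{\mp\varphi_i(z)},\qquad
 E_i(z)e^{-\varphi_i(z)}=e^{\psi_i(z)} .
\]
It follows that
\begin{equation}\label{eq:fields}
\begin{aligned}
 \bar\psi_i(z)&=\psi_i(z-2k'\hbar)\ot1+1\ot\psi_i(z),\\
 \bar x_i^+(z)&=x_i^+(z)\ot1+e^{\psi_i(z+2k\hbar)}\ot x_i^+(z+2k\hbar),\\
 \bar x_i^-(z)&=x_i^-(z)\ot1+e^{\varphi_i(z)}\ot x_i^-(z).
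\end{aligned}
\end{equation}
In particular $\bar\psi_i(z)$ is regular, and Lemma \ref{lem:psi} gives \eqref{eq:Ebar}.

\emph{Relations (R1) and (R2).} We verify \eqref{eq:psi}. The $\bar\psi_i$ commute with one
another. Taking the commutator with $\bar\psi_i(z_1)$ multiplies each summand of
$\bar x_j^\pm(z_2)$ by $\pm G_{ij}(z_2-z_1+2\bar k\hbar)$. For three of the four summands
this is \eqref{eq:psi} in one tensor factor. For $e^{\varphi_j(z_2)}\ot x_j^-(z_2)$ the
multiplier is $-(\Gamma^k_{ij}+G_{ij})(z_2-z_1+2k'\hbar)$, which is the required series.

\emph{Relations (R4) and (R5).} By \eqref{eq:fields}, modulo regular series,
\begin{equation}\label{eq:pm}
 \bar x_i^+(z)\bar x_j^-\equiv x_i^+(z)x_j^-\ot\vac
 +e^{(z+2k\hbar)\partial}E_i\ot x_i^+(z+2k\hbar)x_j^- .
\end{equation}
For $i\ne j$ this is regular, by (R4) in the factors and Lemma \ref{lem:jacobi}.
For $i=j$, relation (R5) in the factors shows that $q^{r_i}-q^{-r_i}$ times its singular
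part is
\[
 \frac{\vac\ot\vac}z-\frac{E_i\ot\vac}{z+2k\hbar}+\frac{E_i\ot\vac}{z+2k\hbar}
 -\frac{q^{-2k'\partial}E_i\ot E_i}{z+2\bar k\hbar}
 =\frac{\vac\ot\vac}z-\frac{\bar E_i}{z+2\bar k\hbar}.
\]
This is (R5). In both cases $\bar p_{ij}(z)\bar x_i^+(z)\bar x_j^-$ is regular, so
Lemma \ref{lem:jacobi} gives (R4).\qed

\subsection{Proof of Proposition \ref{prop:two}}

Fix a sign and drop it from $x_i^\pm$. Write $\bar x_i(z)=P_i(z)+Q_i(z)$ as in
\eqref{eq:fields}, taking $Q_i$ to be the second summand for the sign $+$ and the first
summand for the sign $-$. By \eqref{eq:psi} and \eqref{eq:phi}, respectively,
\[
 P_i(z_1)Q_j(z_2)=g_{ij}(z_1-z_2)^{-1}Q_j(z_2)P_i(z_1).
\]
Expand the series $\bar N$ of the elements $\bar x_i$, letting $J\subset\{1,\dots,n\}$ be the
set of positions of the $Q$'s, and move every $Q$ to the left. By \eqref{eq:gzeta},
\begin{equation}\label{eq:shuffle}
 \bar N(z_1,\dots,z_n)=\sum_J\pm\prod_{s\in J,\ t\notin J}\zeta_{i_si_t}(z_s-z_t)\;
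 M_J(z_1,\dots,z_n).
\end{equation}
Here each $\zeta$-factor is expanded in the variable of larger index, and the signs are $+$
if all the $i_s$ are equal. Writing $z_J=(z_s)_{s\in J}$, we have
\[
 M_J=\begin{cases}
 \prod_{s\in J}e^{\psi_{i_s}(z_s+2k\hbar)}N(z_{J^c})\ot q^{2k\partial}N(z_J)
   &\text{for the sign }+,\\[2pt]
 N(z_J)\ot N(z_{J^c})&\text{for the sign }-.
 \end{cases}
\]
Every $M_J$ is regular, by Lemmas \ref{lem:string} and \ref{lem:psi}.

\emph{Relation (R3).} By Lemma \ref{lem:jacobi} and \eqref{eq:gzeta}, we must show that
$\bar N(z,0)=\zeta_{ij}(z)\bar x_i(z)\bar x_j$ is regular. For $i\ne j$ every term of
\eqref{eq:shuffle} is regular. For $i=j$ the only singular terms are
$\zeta_{ii}(z)M_{\{1\}}(z,0)$ and $\zeta_{ii}(-z)M_{\{2\}}(z,0)$. Their simple poles cancel,
because $M_{\{1\}}(0,0)=M_{\{2\}}(0,0)$.

Lemma \ref{lem:string} now applies to the $\bar x_i$. So (R6) and (R7) assert that $\bar N$
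vanishes at certain points of $(\hbar\C)^n$, at which variables carrying the same index
take distinct values. Multiply \eqref{eq:shuffle} by
$\prod_{s<t,\ i_s=i_t}f(z_s-z_t)$. Every term becomes regular, and the multiplier is nonzero
at these points. Since our modules are torsion-free, it suffices to show that each term
vanishes. The term of $J$ does so if, at the point in question,
\begin{equation}\label{eq:zero}
 z_s-z_t=b_{i_si_t}\hbar\quad\text{for some }s\in J,\ t\notin J.
\end{equation}

\emph{Relation (R6).} The point is $(c_m,\dots,c_1,0)$, with $m=1-a_{ij}$ and indices
$(i,\dots,i,j)$. There $z_s-z_{s+1}=b_{i_si_{s+1}}\hbar$ for every $s$ \emph{modulo} $m+1$,
since $c_m=-b_{ij}\hbar$. A proper nonempty subset of a cycle has an element whose successor
lies outside it, so every such $J$ satisfies \eqref{eq:zero}. For the other two subsets,
$M_J$ vanishes by (R6) in one tensor factor.

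\emph{Relation (R7).} The point is $(d_n,\dots,d_1)$, with $n=k/r_i+k'/r_i+1$. There
$z_s-z_{s+1}=b_{ii}\hbar$ for $s<n$, so \eqref{eq:zero} holds unless $J$ is a final segment.
In that case both $z_J$ and $z_{J^c}$ are translates of points of the form
$(d_m,\dots,d_1)$. By Lemma \ref{lem:string}, the value of $M_J$ is then the image of
\[
 (x_i)_{-1}^{n_1}\vac\ot(x_i)_{-1}^{n_2}\vac,\qquad n_1+n_2=n,
\]
under a linear operator. Either $n_1>k/r_i$ or $n_2>k'/r_i$, so this vector is zero by (R7)
in one tensor factor.\qed

\subsection{The case $X=F$}

\begin{prop}\label{prop:F}
The formulas \eqref{eq:Delta} define a homomorphism
$F^{\ell+\ell'}\to F^\ell\wot F^{\ell'}$ if and only if $\ell=\ell'=0$. In that case it is a
morphism of $\cC$, and the conclusions of Theorem \ref{thm:main} hold for it.
\end{prop}

\begin{proof}
Everything above concerning (R1)--(R4), as well as \eqref{eq:Ebar} and \eqref{eq:pm}, is
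valid for $X=F$, except for the proof of (R4) with $i=j$. By Lemma \ref{lem:jacobi}, that
relation says that $z(z+2\bar k\hbar)\bar x_i^+(z)\bar x_i^-$ is regular. If $k=k'=0$, this
follows from \eqref{eq:pm}, and the proof of Theorem \ref{thm:main} goes through.

For the converse, put $w=(x_i^+)_1x_i^-$ and $t=z+2k\hbar$. Then
\[
 z(z+2\bar k\hbar)=z(z+2k\hbar)+2k'\hbar z=t(t+2k'\hbar)-2k\hbar(t+2k'\hbar).
\]
Use these two expressions on the two terms of \eqref{eq:pm}. By (R4) in the factors,
\[
 \Res_z z(z+2\bar k\hbar)\bar x_i^+(z)\bar x_i^-
 =2k'\hbar\,w\ot\vac-2k\hbar\,E_i\ot\bigl(w+2k'\hbar\,(x_i^+)_0x_i^-\bigr).
\]
If $\Delta$ exists, this vanishes, so $k'\,w\ot\vac\equiv k\,\vac\ot w$ modulo $\hbar$.
To conclude that $k=k'=0$, it suffices to show that $w$ and $\vac$ are linearly independent
in $F^\ell/\hbar F^\ell$ for every $\ell$.

Normalize the generators and the invariant form of $\g$ by
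$[h_i,x_j^\pm]=\pm b_{ij}x_j^\pm$, $(h_i|h_j)=b_{ij}$ and $(x_i^+|x_j^-)=\delta_{ij}/r_i$.
Take the affine vertex algebra of $\g$ in which $a_1b=(a|b)\vac$, and tensor it with the
Heisenberg vertex algebra on generators $\theta_i$ with
$(\theta_i)_1\theta_j=(k-1)b_{ij}\vac$. For every $\mu\in\C$, the assignment
\[
 h_j\mapsto h_j\ot\vac+\vac\ot\theta_j,\qquad
 x_j^+\mapsto\mu\,x_j^+\ot\vac,\qquad x_j^-\mapsto x_j^-\ot\vac
\]
respects the presentation of $F^\ell/\hbar F^\ell$ in Theorem \ref{thm:F}. The resulting
homomorphism sends $w$ to $\mu/r_i$ times the vacuum. As $\mu$ is arbitrary, $w$ and $\vac$
are independent.
\end{proof}

\begin{rem}\label{rem:repair}
In \cite{K2}, relation (R4) for $F^\ell\wot F^{\ell'}$ is part of Proposition 8.3, but the
cancellation of the pole at $z=-2k\hbar$ is proved only for $V$, using (R5). Imposing that
relation is enough. Theorems \ref{thm:coaction} and \ref{thm:main} hold at all complex
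levels for the quotients of the $F^\ell$ by (R5) alone, because (R6) and (R7) were used
only to verify (R6) and (R7).
\end{rem}

\end{document}
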